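\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|_3}
\renewcommand{\phi}{\varphi}

\title[Compactness in a Sobolev inequality for vector fields]{A short proof of compactness\\ in a Sobolev inequality for vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank and Loss proved that normalized minimizing sequences for the conformally invariant Sobolev inequality for the curl in $\R^3$ are relatively compact up to translations and dilations. We give a short proof of their theorem. By duality, a minimizing sequence is one half of an approximate solution of a symmetric first order system, and an absorption argument shows that such approximate solutions converge strongly wherever their $L^3$ norm is small.
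\end{abstract}

\maketitle

\section{Introduction and main result}

A vector potential $A$ on $\R^3$ is said to admit a zero mode if the Dirac equation $\sigma\cdot(-i\nabla-A)\psi=0$ has a nontrivial decaying solution. Zero modes can destabilize atoms in magnetic fields \cite{FrLiLo,LoYa}, so one would like to know how strong the field $\nabla\wedge A$ has to be in order to produce one. This question led Frank and Loss \cite{FrLo1,FrLo2} to a Sobolev inequality which bounds $A$, modulo gradients, by its curl. The Loss--Yau potential was expected to be an optimizer, but Bieganowski and Mederski \cite{BiMe} have shown that it is not, and the optimal constant is unknown; see \cite{Me}. That optimizers exist at all is a consequence of the compactness theorem in \cite{FrLo2}. The purpose of this paper is to give a simple proof of that theorem.

To state it, we introduce the space
$$
\Y:=\left\{A\in L^3(\R^3,\R^3):\ \nabla\wedge A\in L^{3/2}(\R^3,\R^3)\right\}
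$$
with norm $\|A\|_3+\|\nabla\wedge A\|_{3/2}$. All derivatives are distributional. We write $\dot W^{1,3}(\R^3)$ for the real functions $\phi\in L^1_\loc(\R^3)$ with $\nabla\phi\in L^3$, and we set
$$
\tn{A}:=\inf_{\phi\in\dot W^{1,3}(\R^3)}\|A-\nabla\phi\|_3\,,
\qquad
S:=\inf_{A\in\Y,\ \nabla\wedge A\not\equiv0}\ \frac{\|\nabla\wedge A\|_{3/2}^{3/2}}{\tn{A}^{3/2}}\,.
$$
The Euler--Lagrange equation of the first infimum singles out the nonlinear gauge $\nabla\cdot(|A|A)=0$. The result to be proved is \cite[Theorem 1.1]{FrLo2}.

\begin{theorem}[Frank--Loss]\label{main}
Suppose that $(A_n)\subset\Y$ is minimizing for $S$ and that $\|A_n\|_3=1$ and $\nabla\cdot(|A_n|A_n)=0$ for all $n$. Then, for suitable $\lambda_n>0$ and $a_n\in\R^3$, a subsequence of
$$
\lambda_nA_n(\lambda_n(x-a_n))
$$
converges in the norm of $\Y$, and its limit is a minimizer. In particular, $S$ is attained.
\end{theorem}

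We are aware of two earlier proofs. The original one obtains a nonzero weak limit from an improved Sobolev inequality. It then proves almost everywhere convergence of the $A_n$ by a nonlinear Rellich--Kondrachov theorem, based on Iwaniec's nonlinear Hodge decomposition, and treats the curls by Ekeland's principle and a truncation argument. The second proof is due to Mederski and Szulkin \cite{MeSz2} and builds on their work \cite{MeSz1} on the quadratic case. It applies to curls in $L^p$ for all $1<p<3$, a generality that we do not pursue. There, the nonzero weak limit comes from a theorem of Solimini, the nonlinear Rellich--Kondrachov theorem from concentration compactness, and the almost everywhere convergence of the curls from a separate perturbation argument. Both proofs use the differentiability of the seminorm $\tn{\cdot}$.

In the proof below, one local estimate takes the place of these three compactness steps, and the seminorm is never differentiated. Let $\kappa:=S^{2/3}$. The Hahn--Banach theorem attaches to each $A_n$ a field $H_n$ such that $(A_n,H_n)$ solves
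\begin{equation}\label{eq:system}
\nabla\wedge A=\kappa|H|H\,,\qquad \nabla\wedge H=\kappa|A|A
\end{equation}
up to a small error. Unlike the Euler--Lagrange equation for $S$, this system is semilinear, and it is symmetric in its two unknowns. We pair the difference of two approximate solutions with the difference of their equations. The pairing controls the nonlinear terms by monotonicity and, in the limit, is insensitive to gradients, so the nonlinear gauge causes no trouble. The outcome is strong convergence in the \emph{critical} space $L^3$ inside any ball on which the $L^3$ norms are small. We then choose the scale so that these norms are small on every unit ball and bounded below on one of them. The limit is a nonzero solution of \eqref{eq:system}, and by the Sobolev inequality such a solution carries all of the mass.

Several ingredients have a history. The system \eqref{eq:system} appears, for exact solutions, in \cite[Section 9]{FrLo1}. Its self-duality is studied by Mederski \cite{Me}, and $H_n$ is essentially his gauge-canonical inverse applied to $A_n$; that paper quotes the existence of minimizers from \cite{FrLo2,MeSz2}. Dual methods for nonlinear Maxwell equations were developed by Mandel \cite{Ma}, who also combines them with the div-curl lemma of Murat and Tartar \cite{Mu,Ta}. Our Lemma \ref{local} is a variant of the latter. Localized differences of two members of the sequence are used together with monotonicity in \cite{MeSz2}. Compactness below an energy threshold goes back to Sacks and Uhlenbeck \cite{SaUh}, and fixing the scale by a concentration function is familiar from \cite{BrCo,Lio,Str}. The closing observation, that a nonzero limiting solution cannot have lost mass, is used in \cite{FrLo2} as well. What we add is Proposition \ref{small} and the fact that it suffices for Theorem \ref{main}.

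\section{Some standard facts}

We rely only on textbook results. Besides the Hahn--Banach theorem, Poincar\'e's inequality and the compactness of $W^{1,p}(D)\subset L^p(D)$ for a ball $D$ (Rellich's theorem), these are the following, where $1<p<\infty$. The Riesz transforms are bounded on $L^p(\R^3)$, and convolution with $|x|^{-2}$ is bounded from $L^{3/2}(\R^3)$ to $L^3(\R^3)$ \cite{St}. The space $L^p$ is uniformly convex \cite{Cl}: if $\|f_n\|_p\to1$, $\|g_n\|_p\to1$ and $\|f_n+g_n\|_p\to2$, then $\|f_n-g_n\|_p\to0$. In particular, weak convergence and convergence of the norms imply strong convergence. (This covers vector fields, since $f\mapsto\omega\cdot f(x)$ is a multiple of an isometry into the scalar space $L^p(\R^3\times\mathbb S^2)$.)

The first lemma collects the classical linear facts about div and curl.

\begin{lemma}\label{linear}
\emph{(a)} There is a bounded linear operator $P$ on $L^3(\R^3,\R^3)$ such that, for every $A$, one has $\nabla\cdot PA=0$ and $A-PA=\nabla\phi$ with $\phi\in\dot W^{1,3}(\R^3)$.

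\emph{(b)} There is a constant $C_0$ such that for all $u\in\Y$ with $\nabla\cdot u\in L^{3/2}$,
$$
\|u\|_3+\|\nabla\otimes u\|_{3/2}\leq C_0\left(\|\nabla\wedge u\|_{3/2}+\|\nabla\cdot u\|_{3/2}\right).
$$

\emph{(c)} If $J\in L^{3/2}(\R^3,\R^3)$ and $\nabla\cdot J=0$, then $\int_{\R^3}J\cdot\nabla\phi\,dx=0$ for all $\phi\in\dot W^{1,3}(\R^3)$.
\end{lemma}

\begin{proof}
For (a), let $1-P$ be the Fourier multiplier $\xi\otimes\xi/|\xi|^2$. Its range consists of curl-free fields, and these are gradients.

For (b), let $v:=\nabla\wedge(-\Delta)^{-1}(\nabla\wedge u)-\nabla(-\Delta)^{-1}(\nabla\cdot u)$, where $\partial_j(-\Delta)^{-1}$ is convolution with $-x_j/(4\pi|x|^3)$. The results quoted from \cite{St} give the bound with $v$ on the left side. Since $u-v$ is harmonic and belongs to $L^3$, it vanishes.

Part (c) follows by mollification if $\phi$ has compact support. In general, take $\eta\in C_c^\infty(B_2(0))$ with $\eta=1$ on $B_1(0)$, and let $c_R$ be the mean of $\phi$ over $\{R<|x|<2R\}$. By Poincar\'e's inequality on this annulus, $\nabla(\eta(\cdot/R)(\phi-c_R))\to\nabla\phi$ in $L^3$ as $R\to\infty$.
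\end{proof}

By (a) and (b), $\tn{F}\leq\|PF\|_3\leq C_0\|\nabla\wedge F\|_{3/2}$ for $F\in\Y$. Hence $\kappa\geq1/C_0>0$, and $\kappa\tn{F}\leq\|\nabla\wedge F\|_{3/2}$ on all of $\Y$. By (c) and H\"older's inequality,
\begin{equation}\label{eq:dual}
\left|\int_{\R^3}J\cdot F\,dx\right|\leq\|J\|_{3/2}\,\tn{F}\leq\kappa^{-1}\|J\|_{3/2}\|\nabla\wedge F\|_{3/2}
\end{equation}
for all $F\in\Y$ and all divergence-free $J\in L^{3/2}$. The choice $J=|A|A$, $F=A$ shows that
\begin{equation}\label{eq:sobolev}
\|A\|_3=\tn{A}\leq\kappa^{-1}\|\nabla\wedge A\|_{3/2}
\qquad\text{if}\ A\in\Y\ \text{and}\ \nabla\cdot(|A|A)=0\,.
\end{equation}

Finally, for $v,w\in\R^3$ we have
\begin{gather}
(|v|v-|w|w)\cdot(v-w)\geq\tfrac12(|v|+|w|)\,|v-w|^2\,,\label{eq:mono}\\
\tfrac12|v-w|^2\leq\big||v|v-|w|w\big|\leq(|v|+|w|)\,|v-w|\,.\label{eq:twosided}
\end{gather}
Indeed, the left side of \eqref{eq:mono} exceeds the right side by $\frac12(|v|+|w|)(|v|-|w|)^2$. The lower bound in \eqref{eq:twosided} follows from \eqref{eq:mono}, and the upper bound from $|v|v-|w|w=|v|(v-w)+(|v|-|w|)w$.

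\section{Applying the Hahn--Banach theorem}

We now pass from the minimization problem to the system \eqref{eq:system}. The minimizing sequence itself is not modified.

\begin{proposition}\label{partner}
Let $(A_n)$ be as in Theorem \ref{main}. Then there are $H_n\in\Y$ with $\|H_n\|_3\leq1$ such that
\begin{equation}\label{eq:approx}
\nabla\wedge A_n-\kappa|H_n|H_n\to0
\quad\text{and}\quad
\nabla\wedge H_n-\kappa|A_n|A_n\to0
\quad\text{in}\ L^{3/2}(\R^3,\R^3)\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:dual}, the functional $\nabla\wedge F\mapsto\kappa\int|A_n|A_n\cdot F\,dx$ is well defined and has norm at most one on the subspace $\{\nabla\wedge F:F\in\Y\}$ of $L^{3/2}$. By Hahn--Banach there is an $H_n\in L^3$ with $\|H_n\|_3\leq1$ and
$$
\int_{\R^3}H_n\cdot(\nabla\wedge F)\,dx=\kappa\int_{\R^3}|A_n|A_n\cdot F\,dx
\qquad\text{for all}\ F\in\Y\,.
$$
Thus $\nabla\wedge H_n=\kappa|A_n|A_n$, which gives $H_n\in\Y$ and the second half of \eqref{eq:approx}.

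Let $b_n:=\kappa^{-1}\nabla\wedge A_n$. Since $(A_n)$ is minimizing and $\tn{A_n}=1$ by \eqref{eq:sobolev}, we have $\|b_n\|_{3/2}\to1$. Taking $F=A_n$ above, we find $\int H_n\cdot b_n\,dx=1$, and so $\|H_n\|_3\to1$. Consequently, $\||H_n|H_n\|_{3/2}\to1$ and
$$
\big\|b_n+|H_n|H_n\big\|_{3/2}\geq\int_{\R^3}H_n\cdot(b_n+|H_n|H_n)\,dx=1+\|H_n\|_3^3\to2\,.
$$
By uniform convexity, $b_n-|H_n|H_n\to0$ in $L^{3/2}$.
\end{proof}

\section{Local compactness for the approximate system}

This section contains the main step. We fix $\delta:=(8\kappa C_0)^{-1}$ and note that $\delta\leq1/8$.

\begin{proposition}\label{small}
Let $(A_n),(H_n)\subset\Y$ satisfy \eqref{eq:approx}, and let $A_n\rightharpoonup A$ and $H_n\rightharpoonup H$ in $L^3$. If $D$ is an open ball such that
$$
\int_D\left(|A_n|^3+|H_n|^3\right)dx\leq\delta^3\qquad\text{for all}\ n\,,
$$
then $A_n\to A$ and $H_n\to H$ in $L^3_\loc(D)$.
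\end{proposition}

For the proof we need a localized form of \eqref{eq:dual} for weakly vanishing sequences.

\begin{lemma}\label{local}
Let $D$ be an open ball and $\chi\in C_c^\infty(D)$. If $(F_k)$ and $(G_k)$ are bounded in $\Y$ and $F_k\rightharpoonup0$ in $L^3$, then
$$
\int_{\R^3}\chi^2F_k\cdot(\nabla\wedge G_k)\,dx\leq C_0\,\|\chi\nabla\wedge F_k\|_{3/2}\,\|\chi\nabla\wedge G_k\|_{3/2}+o(1)\,.
$$
\end{lemma}

\begin{proof}
Write $F_k=u_k+\nabla\phi_k$ with $u_k:=PF_k$ and $\int_D\phi_k\,dx=0$. Since $P$ is bounded and linear, $u_k$ and $\nabla\phi_k$ tend weakly to zero in $L^3$. Moreover, $(u_k)$ is bounded in $W^{1,3/2}(D)$ by Lemma \ref{linear}(b), and $(\phi_k)$ is bounded in $W^{1,3}(D)$ by Poincar\'e's inequality. By Rellich's theorem,
$$
u_k\to0\quad\text{in}\ L^{3/2}(D)\qquad\text{and}\qquad\phi_k\to0\quad\text{in}\ L^3(D)\,.
$$
The gradient part of $F_k$ does not contribute, because Lemma \ref{linear}(c), applied to $\chi^2\phi_k$, gives
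$$
\int_{\R^3}\chi^2\nabla\phi_k\cdot(\nabla\wedge G_k)\,dx=-\int_{\R^3}\phi_k\nabla(\chi^2)\cdot(\nabla\wedge G_k)\,dx\to0\,.
$$
The contribution of $u_k$ is at most $\|\chi u_k\|_3\|\chi\nabla\wedge G_k\|_{3/2}$. Since $\chi u_k$ has curl $\chi\nabla\wedge F_k+\nabla\chi\wedge u_k$ and divergence $\nabla\chi\cdot u_k$, Lemma \ref{linear}(b) yields $\|\chi u_k\|_3\leq C_0\|\chi\nabla\wedge F_k\|_{3/2}+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
We show that both sequences are Cauchy in $L^3$ on compact subsets of $D$. Fix $\chi\in C_c^\infty(D)$ and arbitrary indices $m_k,n_k\to\infty$, and set
$$
F_k:=A_{m_k}-A_{n_k}\,,\qquad G_k:=H_{m_k}-H_{n_k}\,,\qquad W_k:=|A_{m_k}|A_{m_k}-|A_{n_k}|A_{n_k}\,.
$$
Then $F_k$ and $G_k$ tend weakly to zero in $L^3$. By \eqref{eq:approx}, they are bounded in $\Y$ and
\begin{equation}\label{eq:diff}
\nabla\wedge G_k-\kappa W_k\to0\qquad\text{in}\ L^{3/2}\,.
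\end{equation}

From \eqref{eq:twosided} and \eqref{eq:mono} we get $|W_k|^2\leq2(|A_{m_k}|+|A_{n_k}|)\,W_k\cdot F_k$. We multiply by $\chi^2$, raise to the power $3/4$ and integrate. H\"older's inequality with exponents $4$ and $4/3$ gives
\begin{equation}\label{eq:coercive}
\|\chi W_k\|_{3/2}^2\leq2\,\big\||A_{m_k}|+|A_{n_k}|\big\|_{L^3(D)}\int_{\R^3}\chi^2W_k\cdot F_k\,dx\leq4\delta\int_{\R^3}\chi^2W_k\cdot F_k\,dx\,.
\end{equation}
Let $f_k:=\|\chi\nabla\wedge F_k\|_{3/2}$ and $g_k:=\|\chi\nabla\wedge G_k\|_{3/2}$. We insert \eqref{eq:diff} on both sides of \eqref{eq:coercive} and apply Lemma \ref{local}. Since $4\delta\kappa C_0=1/2$, we obtain
$$
g_k^2\leq4\delta\kappa\int_{\R^3}\chi^2F_k\cdot(\nabla\wedge G_k)\,dx+o(1)\leq\tfrac12f_kg_k+o(1)\,.
$$
The assumptions are symmetric in $(A_n)$ and $(H_n)$, so we also have $f_k^2\leq\frac12f_kg_k+o(1)$. Adding the two bounds and using $f_kg_k\leq\frac12(f_k^2+g_k^2)$, we conclude that $f_k,g_k\to0$.

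By \eqref{eq:diff}, $\chi W_k\to0$ in $L^{3/2}$. Since $|F_k|^2\leq2|W_k|$ by \eqref{eq:twosided}, it follows that $F_k\to0$ in $L^3(\{\chi=1\})$. By symmetry the same holds for $G_k$. As $\chi$, $(m_k)$ and $(n_k)$ were arbitrary, this is the Cauchy property.
\end{proof}

\section{Completion of the proof}

Let $(A_n)$ be as in Theorem \ref{main} and $(H_n)$ as in Proposition \ref{partner}. For each $n$, the function
$$
Q_n(r):=\sup_{y\in\R^3}\int_{B_r(y)}\left(|A_n|^3+|H_n|^3\right)dx
$$
is continuous and tends to zero as $r\to0$, by the absolute continuity of the integral. Its limit at infinity is at least one. Hence there is a $\lambda_n>0$ with $Q_n(\lambda_n)=\delta^3$, and there is a $y_n$ for which the integral over $B_{\lambda_n}(y_n)$ is at least $\delta^3/2$. We put $a_n:=-y_n/\lambda_n$ and replace $A_n$ and $H_n$ by $\lambda_nA_n(\lambda_n(x-a_n))$ and $\lambda_nH_n(\lambda_n(x-a_n))$. This preserves the $L^3$ norms and \eqref{eq:approx}, and now
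\begin{equation}\label{eq:normalization}
\frac{\delta^3}2\leq\int_{B_1(0)}\left(|A_n|^3+|H_n|^3\right)dx\leq\sup_{y\in\R^3}\int_{B_1(y)}\left(|A_n|^3+|H_n|^3\right)dx=\delta^3\,.
\end{equation}

Along a subsequence, $A_n\rightharpoonup A$ and $H_n\rightharpoonup H$ in $L^3$, with $\|A\|_3\leq1$ and $\|H\|_3\leq1$. Proposition \ref{small} applies to every unit ball, so both sequences converge strongly in $L^3_\loc(\R^3)$. By the lower bound in \eqref{eq:normalization}, $A$ and $H$ are not both zero. By \eqref{eq:twosided} we may pass to the limit in \eqref{eq:approx} in the sense of distributions, and we find
$$
\nabla\wedge A=\kappa|H|H\,,\qquad\nabla\wedge H=\kappa|A|A\,.
$$
Thus $A,H\in\Y$, and the fields $|A|A$ and $|H|H$, being curls, are divergence-free. Applying \eqref{eq:sobolev} to $A$ and to $H$, we obtain
$$
\|A\|_3\leq\|H\|_3^2\qquad\text{and}\qquad\|H\|_3\leq\|A\|_3^2\,.
$$
Since the two norms lie in $[0,1]$ and are not both zero, they are both equal to one.

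By uniform convexity, $A_n\to A$ and $H_n\to H$ strongly in $L^3(\R^3,\R^3)$. Then \eqref{eq:approx} and \eqref{eq:twosided} give
$$
\nabla\wedge A_n\to\kappa|H|H=\nabla\wedge A\qquad\text{in}\ L^{3/2}(\R^3,\R^3)\,,
$$
so $A_n\to A$ in $\Y$. Finally, $\tn{A}=1$ by \eqref{eq:sobolev} and $\|\nabla\wedge A\|_{3/2}^{3/2}=\kappa^{3/2}=S$. Hence $A$ is a minimizer, and Theorem \ref{main} is proved. \qed

\begin{thebibliography}{FrLiLo}

\bibitem[BiMe]{BiMe} B. Bieganowski, J. Mederski, \emph{Explicit counterexamples to Frank--Loss optimizer conjectures for critical Dirac and vector Sobolev inequalities}. Preprint (2026), arXiv:2610.15787.

\bibitem[BrCo]{BrCo} H. Brezis, J.-M. Coron, \emph{Convergence of solutions of $H$-systems or how to blow bubbles}. Arch. Rational Mech. Anal. \textbf{89} (1985), 21--56.

\bibitem[Cl]{Cl} J. A. Clarkson, \emph{Uniformly convex spaces}. Trans. Amer. Math. Soc. \textbf{40} (1936), 396--414.

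\bibitem[FrLo1]{FrLo1} R. L. Frank, M. Loss, \emph{Which magnetic fields support a zero mode?} J. Reine Angew. Math. \textbf{788} (2022), 1--36.

\bibitem[FrLo2]{FrLo2} R. L. Frank, M. Loss, \emph{Existence of optimizers in a Sobolev inequality for vector fields}. Ars Inven. Anal. (2022), Paper No. 1, 31 pp.

\bibitem[FrLiLo]{FrLiLo} J. Fr\"ohlich, E. H. Lieb, M. Loss, \emph{Stability of Coulomb systems with magnetic fields. I}. Comm. Math. Phys. \textbf{104} (1986), 251--270.

\bibitem[Lio]{Lio} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case. I}. Rev. Mat. Iberoamericana \textbf{1} (1985), no. 1, 145--201.

\bibitem[LoYa]{LoYa} M. Loss, H.-T. Yau, \emph{Stability of Coulomb systems with magnetic fields. III}. Comm. Math. Phys. \textbf{104} (1986), 283--290.

\bibitem[Ma]{Ma} R. Mandel, \emph{Dual variational methods for time-harmonic nonlinear Maxwell's equations}. Preprint (2025), arXiv:2505.00992; see also arXiv:2109.00826.

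\bibitem[Me]{Me} J. Mederski, \emph{Critical curl extremals and the hyperbolic plane}. Preprint (2026), arXiv:2610.41804.

\bibitem[MeSz1]{MeSz1} J. Mederski, A. Szulkin, \emph{A Sobolev-type inequality for the curl operator and ground states for the curl-curl equation with critical Sobolev exponent}. Arch. Ration. Mech. Anal. \textbf{241} (2021), 1815--1842.

\bibitem[MeSz2]{MeSz2} J. Mederski, A. Szulkin, \emph{Optimizers in Sobolev-curl inequalities}. Preprint (2025), arXiv:2511.01432.

\bibitem[Mu]{Mu} F. Murat, \emph{Compacit\'e par compensation}. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 489--507.

\bibitem[SaUh]{SaUh} J. Sacks, K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}. Ann. of Math. (2) \textbf{113} (1981), 1--24.

\bibitem[St]{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}. Princeton University Press, 1970.

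\bibitem[Str]{Str} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}. Math. Z. \textbf{187} (1984), 511--517.

\bibitem[Ta]{Ta} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}. In: Nonlinear analysis and mechanics: Heriot-Watt Symposium, Vol. IV, Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
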